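\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\p}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tbj}{\widetilde{\mathbf{J}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Etot}{E_{\mathrm{tot}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ddt}{\frac{d}{dt}}

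\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\allowdisplaybreaks

\begin{document}

\title{Uniqueness of Weak Solutions for a Diffuse Interface Model for Two-Phase Flows with Different Densities in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Navier-Stokes/Cahn-Hilliard system of Abels, Garcke and Gr\"un is globally well-posed in the energy space in bounded planar domains. The weak solutions constructed by Abels, Depner and Garcke are unique, satisfy the energy equality, are strong for positive times and depend continuously on the data. The ratio of the densities is arbitrary, and the mobility, the viscosity and the gradient energy coefficient may depend on the order parameter. The only hypothesis added to those of the existence theorem is Lipschitz continuity of the viscosity. No separation from the pure phases is used, and the double obstacle potential is covered as well as the logarithmic one.
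\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 76T99; Secondary: 35A02, 35Q30, 35Q35, 76D03, 76D05

\section{Introduction}\label{intro}

Diffuse interface models describe two immiscible fluids by an order parameter which varies across a thin layer, so that droplets can merge or break up without a singularity in the description. For fluids of different densities, Abels, Garcke and Gr\"un \cite{AGG12} derived such a model with a solenoidal velocity and an energy law. Abels, Depner and Garcke \cite{ADG13} proved that it has a global weak solution for initial data of finite energy. For a single fluid in two dimensions, finite energy also determines the solution uniquely, by the theorem of Lions and Prodi \cite{LP59}. The purpose of this paper is to prove the same for the two-phase model.

The system under consideration is
\begin{align}
\partial_t(\rho\bv)+\Div\big(\bv\otimes(\rho\bv+\tbj)\big)-\Div(2\eta(\p)D\bv)+\nabla p&=-\Div(a(\p)\nabla\p\otimes\nabla\p),\label{sys1}\\
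\Div\bv&=0,\\
\partial_t\p+\bv\cdot\nabla\p&=\Div(m(\p)\nabla\mu),\\
\Psi'(\p)+a'(\p)\frac{|\nabla\p|^2}{2}-\Div(a(\p)\nabla\p)&=\mu\label{sys4}
\end{align}
in $Q=\Omega\times(0,\infty)$, where $\Omega\subset\R^2$ is a smooth bounded domain, together with
\begin{equation}\label{sys5}
\bv=0,\quad\partial_n\p=\partial_n\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad(\bv,\p)|_{t=0}=(\bv_0,\p_0).
\end{equation}
The unknowns are the velocity $\bv$, the pressure $p$, the difference $\p\in[-1,1]$ of the volume fractions and the chemical potential $\mu$. We write $D\bv$ for the symmetric gradient. If $\tilde\rho_1,\tilde\rho_2$ are the densities of the pure fluids, the density and the diffusive mass flux are
\[
\rho=\bar\rho+\beta\p,\qquad\tbj=-\beta m(\p)\nabla\mu,\qquad\text{where }\bar\rho=\tfrac{\tilde\rho_1+\tilde\rho_2}{2},\quad\beta=\tfrac{\tilde\rho_2-\tilde\rho_1}{2}.
\]
The positive functions $\eta$, $m$, $a$ are the viscosity, the mobility and the gradient energy coefficient. The main examples of the free energy density are
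\begin{equation}\label{logpot}
\Psi(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_c}{2}s^2,\qquad s\in[-1,1].
\end{equation}
For $\theta>0$ this is the logarithmic potential. For $\theta=0$ it is the double obstacle potential, and \eqref{sys4} becomes an inclusion.

For matched densities and constant $a$ and $m$, uniqueness of weak solutions in two dimensions with variable viscosity and logarithmic potential is due to Giorgini, Miranville and Temam \cite{GMT19}, after earlier work of Boyer \cite{Boy99} and Abels \cite{Abe09}. For different densities, the known uniqueness results require at least one of the two solutions to be strong. Local strong solutions were constructed by Abels and Weber \cite{AW21} and Giorgini \cite{Gio21,Gio22}. Abels, Garcke and Giorgini \cite{AGGi24} obtained global strong solutions in bounded planar domains and weak-strong uniqueness for constant $a$ and $m$. Grasselli, Ouyang and Wu \cite{GOW26} extended these results to mobilities of class $C^2$, in a model which also contains a surfactant; their uniqueness theorem rests on strict separation from the pure phases. Garcke, Lv and Wu \cite{GLW26} treated variable $a$ and $m$ for strong solutions near energy minimizers in three dimensions. For the Cahn-Hilliard equation without flow, uniqueness of weak solutions in two dimensions was proved by Conti, Galimberti, Gatti and Giorgini \cite{CGGG25} for variable $m$, and by Conti, Gatti, Giorgini and Schimperna \cite{CGGS25} for variable $a$ and $m$. To our knowledge, uniqueness for \eqref{sys1}-\eqref{sys5} with data of finite energy and $\tilde\rho_1\ne\tilde\rho_2$ has been open, even for constant $a$, $m$, $\eta$ and the logarithmic potential.

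The flux $\tbj$ causes two difficulties at $t=0$. First, its natural size in $L^\infty(\Omega)$ is $t^{-3/4}$, whereas the scaling of the Navier-Stokes equations allows drifts of size $t^{-1/2}$. Second, the difference of two fluxes contains $\nabla(\Psi'(\p_1)-\Psi'(\p_2))$, while convexity controls $\p_1-\p_2$ only in $L^\infty_t(H^1)'\cap L^2_tH^1$. We write the difference of the total mass fluxes, up to manageable terms, as the time derivative of a vector field $\bxi$ which is controlled by these weak norms. We then test with the solution of a backward problem and integrate by parts in time. In the resulting expression the two largest terms combine to a Jacobian, and a further integration by parts gains a positive power of $t$.

Several tools are taken from earlier work. The dual norm weighted with the mobility goes back to Barrett and Blowey \cite{BB99} and was used in \cite{CGGG25,CGGS25}. The regularity of the Cahn-Hilliard equation with a velocity of finite energy is a version of an estimate in \cite{AGGi24,GOW26}, which we prove under weaker assumptions. Testing with a material derivative and proving uniqueness by duality are methods used by Hoff \cite{Hof95,Hof06}; see \cite{PZZ13,Sko25} for time-weighted estimates and uniqueness for inhomogeneous fluids. The use of convexity in Lemma~\ref{lem:flux} is inspired by the error analysis for gradient flows in \cite{NSV00}.

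The paper is organized as follows. Section~\ref{sec:prelim} collects notation and elliptic estimates. In Section~\ref{sec:result} we define weak solutions, state the main theorem and study the chemical potential. In Section~\ref{sec:implicit} an implicit time discretization yields the regularity of the order parameter, and Section~\ref{sec:velocity} treats the velocity. The main theorem is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We use the conventions $(\nabla\bz)_{ij}=\partial_jz_i$ and $\Div(\bz\otimes\bb)_i=\sum_j\partial_j(z_ib_j)$.

\medskip\noindent{\bf Function spaces:}
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the inner product of $L^2(\Omega)$ is $(\cdot,\cdot)$, and $f_\Omega$ is the mean value of $f$. We usually omit $\Omega$ from the names of spaces. Let $H^2_n=\{u\in H^2:\partial_nu=0\}$. For $f\in(H^1)'$ with $\langle f,1\rangle=0$ we put $\|f\|_*=\sup\{\langle f,\zeta\rangle:\|\nabla\zeta\|_2\le1\}$. The closures of the solenoidal test fields $C^\infty_{0,\sigma}$ in $L^2$ and $H^1$ are $L^2_\sigma$ and $V$, and $P_\sigma$ is the Helmholtz projection. Weakly continuous functions are denoted by $C_w$. For a bounded interval $I$ let
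\[
\EE(I)=H^1(I;L^2_\sigma)\cap L^2(I;H^2\cap V)\hookrightarrow C(\bar I;V).
\]

\noindent{\bf Averaged norms:}
For $t>0$ we set
\[
I_t=(t/2,t),\qquad[f]_{q,p}=t^{-1/q}\|f\|_{L^q(I_t;L^p)},
\]
and we write $[f]_q$ if $f$ depends on time only. The dependence on $t$ is suppressed. By H\"older's inequality,
\begin{equation}\label{holder}
\int_{I_t}\int_\Omega\prod_i|f_i|\le t\prod_i[f_i]_{q_i,p_i}\qquad\text{if }\sum_i\frac1{q_i}\le1,\quad\sum_i\frac1{p_i}=1.
\end{equation}

\noindent{\bf Interpolation inequalities:}
We use the following cases of the Gagliardo-Nirenberg inequality, in which $2\le p<\infty$, and $p>2$ in the last one:
\begin{gather}
\|f\|_p\le C\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p},\qquad\|f\|_{2p}^2\le C\|f\|_2\|f\|_{W^{1,p}},\label{GN1}\\
\|f\|_\infty\le C\|f\|_2^{1/3}\|f\|_{W^{1,4}}^{2/3},\qquad\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2},\label{GN2}\\
\|\nabla f\|_{2p/(p-1)}^2\le C\|f\|_{2p/(p-2)}\|f\|_{H^2}.\label{GN3}
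\end{gather}

\begin{lemma}\label{lem:interp}
Let $f\in L^2$ have mean value zero, and let $\omega=kf\in H^1$, where the function $k$ lies between two positive constants. Then $\|f\|_p\le C\|f\|_*^{1/p}\|\nabla\omega\|_2^{1-1/p}$ for $2\le p<\infty$.
\end{lemma}
\begin{proof}
We have $\|f\|_2^2\le C(f,\omega)\le C\|f\|_*\|\nabla\omega\|_2$. Since $\|f\|_*\le C\|f\|_2$, this also gives $\|\omega\|_{H^1}\le C\|\nabla\omega\|_2$. Now apply \eqref{GN1} to $\omega$.
\end{proof}

\noindent{\bf Three elliptic results:}
The next lemmas are known, cf.\ \cite{BS73}, \cite{Mey63} and \cite{Abe09,GMT19}, respectively. We include the short proofs.

\begin{lemma}\label{lem:mono}
Let $U\in H^2_n$ and $f\in L^2$ satisfy $(f(x)-f(x'))(U(x)-U(x'))\ge0$ for almost all $x,x'$. Then $(f,-\Delta U)\ge0$.
\end{lemma}
\begin{proof}
The Neumann heat kernel $k_s$ is symmetric, nonnegative and has integral one. Hence $2(f,U-e^{s\Delta}U)=\iint k_s(x,x')(f(x)-f(x'))(U(x)-U(x'))\ge0$. Divide by $s$ and let $s\to0$.
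\end{proof}

\begin{lemma}\label{lem:meyers}
Let $m\in L^\infty$ with $0<c_0\le m\le c_1$. Every $\bff\in L^2$ has a unique decomposition $\bff=m\nabla\pi+\PP_m\bff$ with $\nabla\pi\in L^2$ and $\PP_m\bff\in L^2_\sigma$. There are $r\in(2,4]$ and $C$, depending only on $\Omega,c_0,c_1$, such that $\PP_m$ has norm at most $C$ on $L^2$ and on $L^r$.
\end{lemma}
\begin{proof}
The decomposition is equivalent to $\nabla\pi=(I-P_\sigma)\big((1-m/c_1)\nabla\pi+\bff/c_1\big)$. The operator $I-P_\sigma$ has norm one on $L^2$ and is bounded on $L^4$. By the Riesz-Thorin theorem its norm on $L^r$ tends to one as $r\to2$. So the right-hand side is a contraction in $\nabla\pi$, on $L^2$ and on $L^r$ for $r$ close to $2$.
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $\eta\in W^{1,\infty}$ with $0<c_0\le\eta\le c_1$. If $\bz\in H^2\cap V$ and $-\Div(2\eta D\bz)+\nabla\pi=\bff\in L^2$, then
\[
\|\bz\|_{H^2}+\|\nabla\pi\|_2\le C(\Omega,c_0,c_1)\big(\|\bff\|_2+\|\nabla\eta\|_\infty\|\nabla\bz\|_2\big).
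\]
\end{lemma}
\begin{proof}
The Bogovski\u{\i} operator $B$ maps functions $g\in L^2$ of mean value zero boundedly into $H^1_0$, with $\Div Bg=g$, and $\|B\Div\mathbf g\|_2\le C\|\mathbf g\|_2$ for $\mathbf g\in H^1_0$; see \cite[Section III.3]{Gal11}. For $\bpsi\in V$ we test with $\bpsi/\eta-B\Div(\bpsi/\eta)\in V$. As $\Div(\bpsi/\eta)=\bpsi\cdot\nabla(1/\eta)$, we obtain
\[
|(2D\bz,D\bpsi)|\le C(\|\bff\|_2+\|\nabla\eta\|_\infty\|\nabla\bz\|_2)\|\bpsi\|_2.
\]
The $H^2$-estimate for the Stokes operator bounds $\bz$, and the equation then bounds $\nabla\pi$.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:result}

\subsection{Assumptions and definition of weak solutions}

\begin{assumption}\label{ass}
The set $\Omega\subset\R^2$ is a bounded domain with smooth boundary, and:
\begin{enumerate}
\item The constants $\tilde\rho_1,\tilde\rho_2$ are positive.
\item The functions $a,m,\eta$ are positive on $[-1,1]$, $a,m\in C^1([-1,1])$, and $\eta$ is Lipschitz continuous.
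\item $\Psi\in C([-1,1])\cap C^1((-1,1))$, and $\Psi_0(s):=\Psi(s)+\frac\kappa2s^2$ is convex for some $\kappa\ge0$.
\end{enumerate}
\end{assumption}

We extend $\Psi_0$ by $+\infty$ outside $[-1,1]$ and denote its subdifferential by $\partial\Psi_0$. Following \cite{ADG13}, we put $A(s)=\int_0^s\sqrt{a(\tau)}\,d\tau$, so that \eqref{sys4} reads $\mu=\Psi'(\p)-\sqrt{a(\p)}\Delta A(\p)$. On $\K=\{\p\in H^1:|\p|\le1\}$ the free and the total energy are
\[
E(\p)=\int_\Omega\Big(\frac{|\nabla A(\p)|^2}{2}+\Psi(\p)\Big)dx,\qquad\Etot(\bv,\p)=\int_\Omega\rho\frac{|\bv|^2}{2}\,dx+E(\p).
\]
For $\p\in\K$ we write $\mu\in\partial E(\p)$ if $\mu\in H^1$, $A(\p)\in H^2_n$ and
\begin{equation}\label{gamma}
\gamma:=\mu+\kappa\p+\sqrt{a(\p)}\,\Delta A(\p)\in\partial\Psi_0(\p)\quad\text{a.e. in }\Omega.
\end{equation}
If $|\Psi'(s)|\to\infty$ as $s\to\pm1$, this means that $|\p|<1$ a.e., $\partial_n\p=0$ and \eqref{sys4} holds. Throughout we abbreviate
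\[
\bM=\rho\bv+\tbj,\qquad\bb=\tbj/\rho,\qquad\bK(\p)=\nabla A(\p)\otimes\nabla A(\p),\qquad\Lambda=1+\|\nabla\mu\|_2^2.
\]

\begin{definition}\label{def:weak}
Let $\bv_0\in L^2_\sigma$ and $\p_0\in\K$. A weak solution of \eqref{sys1}-\eqref{sys5} is a triple
\[
\bv\in C_w([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);V),\quad\p\in C_w([0,\infty);H^1),\quad\mu\in L^2_{\rm loc}([0,\infty);H^1)
\]
such that $(\bv,\p)(0)=(\bv_0,\p_0)$, $\p(t)\in\K$ and $\mu(t)\in\partial E(\p(t))$ for a.e.\ $t$, and the following hold. For all solenoidal $\bpsi\in C_0^\infty(Q)^2$,
\begin{equation}\label{weak1}
\int_0^\infty\big(-(\rho\bv,\partial_t\bpsi)-(\bv,(\bM\cdot\nabla)\bpsi)+(2\eta(\p)D\bv,D\bpsi)\big)dt=\int_0^\infty(\mu\nabla\p,\bpsi)\,dt.
\end{equation}
For all $\zeta\in H^1$, in the sense of distributions in time,
\begin{equation}\label{weak2}
\ddt(\p,\zeta)=(\p\bv-m(\p)\nabla\mu,\nabla\zeta).
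\end{equation}
For all $t>0$,
\begin{equation}\label{energy}
\Etot(\bv(t),\p(t))+\int_0^t\int_\Omega\big(2\eta(\p)|D\bv|^2+m(\p)|\nabla\mu|^2\big)dx\,d\tau\le\Etot(\bv_0,\p_0).
\end{equation}
\end{definition}

The weak solutions of \cite[Definition 3.3]{ADG13}, with the boundary condition $\partial_n\p=0$ of their problem, belong to this class. By \eqref{weak2}, the mean value $\p_\Omega$ is constant in time and $\|\partial_t\p\|_*\le C\Lambda^{1/2}$.

\subsection{Well-posedness theorem}

We first recall the existence theorem, restricted to our setting.

\begin{theorem}[{\cite[Theorem 3.4]{ADG13}}]\label{thm:ADG}
In addition to Assumption~\ref{ass}, let $\Psi\in C^2((-1,1))$, $\Psi'(s)\to\pm\infty$ and $\Psi''(s)/|\Psi'(s)|\to\infty$ as $s\to\pm1$. Then a weak solution exists for all $\bv_0\in L^2_\sigma$ and $\p_0\in\K$ with $|(\p_0)_\Omega|<1$.
\end{theorem}

Our main result is the following.

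\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\bv_0\in L^2_\sigma$ and $\p_0\in\K$ with $|(\p_0)_\Omega|<1$. Then \eqref{sys1}-\eqref{sys5} has exactly one weak solution $(\bv,\p,\mu)$. It has the following properties.
\begin{enumerate}
\item $(\bv,\p)\in C([0,\infty);L^2_\sigma\times H^1)$, and equality holds in \eqref{energy} for all $t$.
\item For $I=(\tau,T)$ with $0<\tau<T<\infty$ and for all $p<\infty$,
\[
\bv\in\EE(I),\quad A(\p)\in H^1(I;H^1)\cap L^\infty(I;W^{2,4}),\quad\mu\in L^\infty(I;H^1)\cap L^2(I;W^{2,p}).
\]
\item Let $\Psi^n$ satisfy Assumption~\ref{ass} with the same $\kappa$, and let $\Psi^n\to\Psi$ uniformly on $[-1,1]$. Let $(\bv_0^n,\p_0^n)\in L^2_\sigma\times\K$ converge to $(\bv_0,\p_0)$ in $L^2\times H^1$. Then the corresponding solutions satisfy $(\bv^n,\p^n)\to(\bv,\p)$ in $C([0,T];L^2\times H^1)$ for every $T$.
\end{enumerate}
\end{theorem}

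\begin{remark}
\begin{enumerate}
\item The solutions form a continuous semiflow on the energy space. Part (iii) includes the convergence of the whole family of solutions as $\theta\to0$ in \eqref{logpot}.
\item The existence theorem in \cite{ADG13} requires only a continuous viscosity. We do not know whether uniqueness holds for every continuous $\eta$. The usual affine viscosity is covered by Theorem~\ref{thm:main}.
\item We make no claim in three dimensions. For constant $\p$ the system reduces to the Navier-Stokes equations, so a three-dimensional version would imply uniqueness of Leray-Hopf solutions.
\end{enumerate}
\end{remark}

\subsection{Estimates for the chemical potential}

Up to the end of Section~\ref{sec:velocity}, constants depend on $\Omega,\tilde\rho_i,a,m,\eta,\kappa$, on the exponents involved, and on upper bounds for
\[
\max|\Psi|,\quad T,\quad\|\p\|_{H^1},\quad(1-|\p_\Omega|)^{-1},\quad\|\bv\|_{L^\infty(0,T;L^2)},\quad\|\nabla\bv\|_{L^2(0,T;L^2)},\quad\|\nabla\mu\|_{L^2(0,T;L^2)}.
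\]
For weak solutions the last five quantities are controlled by the data.

\begin{lemma}\label{lem:chem}
Let $\p\in\K$, $|\p_\Omega|<1$ and $\mu\in\partial E(\p)$. Then, for $2\le p<\infty$,
\begin{gather}
\|A(\p)\|_{H^2}+\|\p\|_{H^2}\le C\Lambda^{1/4},\qquad\|\nabla\p\|_{2p}^2\le C\Lambda^{\frac12-\frac1{2p}},\label{H2}\\
\|\mu\|_{H^1}+\|A(\p)\|_{W^{2,4}}+\|\nabla\p\|_\infty\le C\Lambda^{1/2}.\label{W24}
\end{gather}
For every $\tilde\p\in\K$ with $\tilde\p_\Omega=\p_\Omega$,
\begin{equation}\label{convex}
E(\tilde\p)-E(\p)-(\mu,\tilde\p-\p)\ge\tfrac14\|\nabla(A(\tilde\p)-A(\p))\|_2^2-C\Lambda\|\tilde\p-\p\|_*^2.
\end{equation}
For every $\bpsi\in V$,
\begin{equation}\label{capillary}
(\mu\nabla\p,\bpsi)=-(\p\nabla\mu,\bpsi)=(\bK(\p),\nabla\bpsi).
\end{equation}
\end{lemma}
\begin{proof}
Let $U=A(\p)$. Lemma~\ref{lem:mono} applies to $U$ and $\gamma$, and also to $U$ and any bounded nondecreasing function of $\gamma$. Testing \eqref{gamma} with $-\Delta U$ therefore gives
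\[
\int_\Omega\sqrt{a(\p)}\,|\Delta U|^2\le(\nabla\mu+\kappa\nabla\p,\nabla U)\le C\Lambda^{1/2}.
\]
Together with $|\nabla^2\p|\le C(|\nabla^2U|+|\nabla U|^2)$ and \eqref{GN1}, this proves \eqref{H2}.

Let $\delta=1-|\p_\Omega|$. Inserting $s=\p_\Omega+\delta\operatorname{sign}\gamma$ in $\gamma(s-\p)\le\Psi_0(s)-\Psi_0(\p)$, we get $\delta|\gamma|\le\gamma(\p-\p_\Omega)+C$. Testing \eqref{gamma} with $\p-\p_\Omega$ then yields $\|\gamma\|_1\le C\Lambda^{1/2}$, and so $|\mu_\Omega|\le C\Lambda^{1/2}$.

Next we test \eqref{gamma} with $\gamma_k^3/\sqrt{a(\p)}$, where $\gamma_k$ is the truncation of $\gamma$ at $\pm k$. This gives $\|\gamma_k\|_4\le C(1+\|\mu\|_4)$. Hence $\|\Delta U\|_4\le C\Lambda^{1/2}$, and \eqref{W24} follows.

Put $\vartheta=\tilde\p-\p$, $\omega=A(\tilde\p)-U$ and $X=\|\nabla\omega\|_2$. By \eqref{gamma}, the left-hand side of \eqref{convex} is at least
\[
\tfrac12X^2-\big(\Delta U,\omega-\sqrt{a(\p)}\,\vartheta\big)-\tfrac\kappa2\|\vartheta\|_2^2\ge\tfrac12X^2-C\Lambda^{1/4}\|\vartheta\|_4^2.
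\]
Lemma~\ref{lem:interp} gives $\|\vartheta\|_4^2\le C\|\vartheta\|_*^{1/2}X^{3/2}$, and Young's inequality proves \eqref{convex}.

Finally, $\nabla\p=0$ a.e.\ on $\{|\p|=1\}$, and $\gamma=\Psi_0'(\p)$ elsewhere. Truncating $\p$ at $\pm(1-\eps)$ and letting $\eps\to0$, we see that $\gamma\nabla\p=\nabla\Psi_0(\p)$. Thus $(\mu\nabla\p,\bpsi)=-(\Delta U\nabla U,\bpsi)$, which implies \eqref{capillary}.
\end{proof}

For $f$ of mean value zero, let $u=\Nn_\p f$ be the solution of
\[
(m(\p)\nabla u,\nabla\zeta)=\langle f,\zeta\rangle\quad\text{for all }\zeta\in H^1,\qquad u_\Omega=0.
\]
Then $\|\nabla u\|_2^2$ and $\langle f,u\rangle$ are comparable to $\|f\|_*^2$.

\begin{lemma}\label{lem:neumann}
Let $\p,\mu$ be as in Lemma~\ref{lem:chem}, and let $y\ge0$ and $Z\ge\Lambda^{1/2}y$. Suppose that $f_\Omega=0$, $\|f\|_*\le Cy$ and $\|f\|_p\le C_py^{1/p}Z^{1-1/p}$ for $2\le p<\infty$. Then $u=\Nn_\p f$ satisfies, for $2\le p<\infty$ and $2\le q\le\infty$,
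\[
\|u\|_{W^{2,p}}+\big\||\nabla\p||\nabla u|\big\|_p\le Cy^{\frac1p}Z^{1-\frac1p},\qquad\|\nabla u\|_q\le Cy^{\frac12+\frac1q}Z^{\frac12-\frac1q}.
\]
\end{lemma}
\begin{proof}
Since $m(\p)$ is Lipschitz continuous, $u\in W^{2,p}$ and $-m(\p)\Delta u=f+m'(\p)\nabla\p\cdot\nabla u$. By \eqref{GN1} and \eqref{H2},
\[
\big\||\nabla\p||\nabla u|\big\|_p^2\le C\Lambda^{\frac12-\frac1{2p}}y\,\|u\|_{W^{2,p}}\le Cy^{\frac1p}Z^{1-\frac1p}\|u\|_{W^{2,p}}.
\]
The first estimate now follows from the $L^p$-theory of the Neumann Laplacian. The second holds for $q=2$, follows from \eqref{GN2} for $q=\infty$, and follows from H\"older's inequality in between.
\end{proof}

\section{Implicit time discretization}\label{sec:implicit}

In this section $\bv\in L^\infty(t_0,T;L^2_\sigma)\cap L^2(t_0,T;V)$ is given. By a solution of the \emph{Cahn-Hilliard problem} we mean a pair $\p\in C_w([t_0,T];H^1)$, $\mu\in L^2(t_0,T;H^1)$ which satisfies \eqref{weak2}, $|\p_\Omega|<1$ and $\mu\in\partial E(\p)$ for a.e.\ $t$. We call it \emph{regular} if also $\mu\in L^\infty(t_0,T;H^1)$ and $A(\p)\in H^1(t_0,T;H^1)$.

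\subsection{The time-discrete problem}

\begin{lemma}\label{lem:step}
Let $\hat\p\in\K$ with $|\hat\p_\Omega|<1$, let $g\in L^2$ with $g_\Omega=0$, and let $h>0$. There are $\p\in\K$ and $\mu\in\partial E(\p)$ with $\p_\Omega=\hat\p_\Omega$ and
\[
\mu-\mu_\Omega=-\Nn_{\hat\p}\Big(\frac{\p-\hat\p}{h}+g\Big),\qquad E(\p)+\frac h2\int_\Omega m(\hat\p)|\nabla\mu|^2\le E(\hat\p)+Ch\|g\|_*^2.
\]
\end{lemma}
\begin{proof}
Extend $a$ to a $C^1$-function on $\R$ which lies between positive constants and has a bounded derivative. Let $\Psi_{0,\eps}$ be the Moreau envelope of $\Psi_0$. It is convex, has a Lipschitz derivative, and satisfies
\[
\min\Psi_0+\frac{(|s|-1)_+^2}{2\eps}\le\Psi_{0,\eps}(s)\le\Psi_0(s).
\]
The corresponding energy $E_\eps$ is therefore bounded below, uniformly for small $\eps$. By the direct method,
\[
E_\eps(\p)+\frac1{2h}(f,\Nn_{\hat\p}f),\qquad f=\p-\hat\p+hg,
\]
has a minimizer $\p_\eps$ among the functions in $H^1$ with mean value $\hat\p_\Omega$. In the variable $A(\p)$, both the functional and the constraint are of class $C^1$. The Lagrange multiplier rule gives $A(\p_\eps)\in H^2_n$ and \eqref{gamma}, with $\gamma_\eps=\Psi_{0,\eps}'(\p_\eps)$ and $\mu_\eps=c_\eps-h^{-1}\Nn_{\hat\p}f$ for some $c_\eps\in\R$. Comparison with $\hat\p$ gives the energy estimate for $E_\eps(\p_\eps)$.

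The first two paragraphs of the proof of Lemma~\ref{lem:chem} apply to $\Psi_{0,\eps}$. They bound $A(\p_\eps)$ in $H^2$, $\mu_\eps$ in $H^1$, and hence $\gamma_\eps$ in $L^2$, uniformly in $\eps$. Along a subsequence, $\p_\eps$ converges uniformly and in $H^1$, and $\mu_\eps,\gamma_\eps$ converge weakly. We have
\[
\gamma_\eps\in\partial\Psi_0(\p_\eps-\eps\gamma_\eps),\qquad\Psi_{0,\eps}(\p_\eps)\ge\Psi_0(\p_\eps-\eps\gamma_\eps).
\]
So \eqref{gamma} passes to the limit by maximal monotonicity, and the energy estimate by lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $\p^0\in\K$, $|\p^0_\Omega|<1$ and $\mu^0\in\partial E(\p^0)$. The Cahn-Hilliard problem has a regular solution with $\p(t_0)=\p^0$ and
\[
\operatorname*{ess\,sup}_{(t_0,T)}\Lambda+\int_{t_0}^T\|\nabla\partial_tA(\p)\|_2^2\,dt\le C\big(1+\|\nabla\mu^0\|_2^2\big).
\]
\end{lemma}
\begin{proof}
Divide $(t_0,T)$ into intervals of length $h$, and let $\bv^k$ be the average of $\bv$ over the $k$-th interval. Lemma~\ref{lem:step} with $g=\bv^k\cdot\nabla\p^{k-1}$ gives successively $\p^k$ and $\mu^k\in\partial E(\p^k)$ with
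\begin{equation}\label{scheme}
d^k+\bv^k\cdot\nabla\p^{k-1}=\Div(m(\p^{k-1})\nabla\mu^k),\qquad d^k:=\frac{\p^k-\p^{k-1}}{h},
\end{equation}
and $\partial_n\mu^k=0$. Put $\Lambda_k=1+\int_\Omega m(\p^k)|\nabla\mu^k|^2$, and assume $h\Lambda_0\le1$. Since $\|g\|_*\le\|\bv^k\|_2$, we have
\begin{equation}\label{discenergy}
E(\p^k)+ch\Lambda_k\le E(\p^{k-1})+Ch,\qquad\|d^k\|_*\le C\Lambda_k^{1/2}.
\end{equation}
In particular $\|\p^k\|_{H^1}\le C$ and $h\sum_k\Lambda_k\le C$. By \eqref{convex} at the point $\p^{k-1}$,
\[
E(\p^{k-1})-E(\p^k)\le Ch\Lambda_{k-1}^{1/2}\Lambda_k^{1/2}+Ch^2\Lambda_{k-1}\Lambda_k.
\]
With \eqref{discenergy} and $h\Lambda_k\le C$, this implies
\begin{equation}\label{explicit}
L_k:=\Lambda_k+\Lambda_{k-1}\le C\Lambda_{k-1}.
\end{equation}

Let $X_k=h^{-1}\|\nabla(A(\p^k)-A(\p^{k-1}))\|_2$ and $W_k=X_k+L_k+L_k^{1/2}\|\nabla\bv^k\|_2$. Lemma~\ref{lem:interp}, \eqref{GN1} and \eqref{H2} give
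\begin{equation}\label{dk}
\|d^k\|_p+\|\bv^k\|_{2p}\|\nabla\p^{k-1}\|_{2p}\le CL_k^{\frac1{2p}}W_k^{1-\frac1p}.
\end{equation}
Lemma~\ref{lem:neumann}, with $y=L_k^{1/2}$ and $Z=W_k$, then gives $\|\nabla\mu^k\|_4\le CL_k^{3/8}W_k^{1/4}$.

We test \eqref{scheme} with $\mu^k-\mu^{k-1}$ and estimate the three terms. Applying \eqref{convex} twice,
\[
(d^k,\mu^k-\mu^{k-1})\ge\tfrac h2X_k^2-ChL_k^2.
\]
For the diffusion term,
\begin{align*}
(m(\p^{k-1})\nabla\mu^k,\nabla(\mu^k-\mu^{k-1}))&\ge\tfrac12(\Lambda_k-\Lambda_{k-1})-Ch\|d^k\|_2\|\nabla\mu^k\|_4^2\\
&\ge\tfrac12(\Lambda_k-\Lambda_{k-1})-ChL_kW_k.
\end{align*}
By \eqref{capillary}, the convective term is
\[
(\bv^k\cdot\nabla\p^{k-1},\mu^k-\mu^{k-1})=(\bK(\p^k)-\bK(\p^{k-1}),\nabla\bv^k)+h(\bv^k\cdot\nabla\mu^k,d^k).
\]
By \eqref{W24} and \eqref{dk}, its modulus is at most $ChL_k^{1/2}(X_k\|\nabla\bv^k\|_2+W_k)$. Young's inequality and \eqref{explicit} now lead to
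\[
\Lambda_k-\Lambda_{k-1}+\tfrac h2X_k^2\le Ch\big(L_k+\|\nabla\bv^k\|_2^2\big)\Lambda_{k-1}.
\]
Since $h\sum_k(L_k+\|\nabla\bv^k\|_2^2)\le C$, we conclude that $\max_k\Lambda_k+h\sum_kX_k^2\le C\Lambda_0$.

The piecewise linear interpolants of $A(\p^k)$ are thus bounded in $H^1(t_0,T;H^1)\cap L^\infty(t_0,T;W^{2,4})$. By \cite{Sim87}, a subsequence converges in $C([t_0,T];C^1(\overline\Omega))$ as $h\to0$. The piecewise constant interpolants of $A(\p^k)$ have the same limit, and those of $\mu^k$ are bounded in $L^\infty(t_0,T;H^1)$. We can therefore pass to the limit in \eqref{scheme}, and in \eqref{gamma} by maximal monotonicity.
\end{proof}

\subsection{Stability and regularity of the order parameter}

Let $(\p_i,\mu_i)$, $i=1,2$, solve the Cahn-Hilliard problem with velocities $\bv_i$ and the same mean value. We write $m_i=m(\p_i)$, and likewise for the other quantities. Set
\begin{gather*}
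\vartheta=\p_1-\p_2,\quad\bw=\bv_1-\bv_2,\quad u=\Nn_{\p_1}\vartheta,\quad y=\|\vartheta\|_*,\quad\Lambda=\Lambda_1+\Lambda_2,\\
Z=\|\nabla(A(\p_1)-A(\p_2))\|_2+\Lambda^{1/2}y,\qquad\br=(m_1-m_2)\nabla\mu_2-\vartheta\bv_2.
\end{gather*}
Then
\begin{equation}\label{diffCH}
\langle\partial_t\vartheta,\zeta\rangle=-(m_1\nabla(\mu_1-\mu_2)+\br-\p_1\bw,\nabla\zeta)\qquad\text{for all }\zeta\in H^1.
\end{equation}
Lemmas~\ref{lem:interp} and \ref{lem:neumann} give, for $2\le p<\infty$ and $2\le q\le\infty$,
\begin{equation}\label{thetaZ}
\|\vartheta\|_p+\|m_1\nabla u\|_{W^{1,p}}\le Cy^{\frac1p}Z^{1-\frac1p},\qquad\|\nabla u\|_q\le Cy^{\frac12+\frac1q}Z^{\frac12-\frac1q}.
\end{equation}

\begin{lemma}\label{lem:stab}
If $(\p_1,\mu_1)$ is regular, then $u\in H^1(t_0,T;H^1)$, and $Y=(\vartheta,u)$ satisfies
\begin{equation}\label{stab}
Y'+cZ^2\le C\big(\Lambda+\|\partial_t\p_1\|_2^{4/3}\big)Y+C\|\bw\|_2Y^{1/2}.
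\end{equation}
\end{lemma}
\begin{proof}
The function $\nabla m_1$ is bounded and $\vartheta\in L^\infty(t_0,T;L^4)$, so $u\in L^\infty(t_0,T;W^{2,4})$ and $\nabla u$ is bounded. Moreover, $\partial_tm_1\in L^2(t_0,T;L^2)$ and $\partial_t\vartheta\in L^2(t_0,T;(H^1)')$. Taking difference quotients in time in the equation for $u$ shows that $u\in H^1(t_0,T;H^1)$. We differentiate $Y=2(\vartheta,u)-\int_\Omega m_1|\nabla u|^2$ and use \eqref{diffCH}:
\[
\tfrac12Y'+(\mu_1-\mu_2,\vartheta)=(\p_1\bw-\br,\nabla u)-\tfrac12\int_\Omega\partial_tm_1|\nabla u|^2.
\]
By \eqref{convex}, $(\mu_1-\mu_2,\vartheta)\ge\frac14Z^2-C\Lambda y^2$. By \eqref{thetaZ},
\[
|(\br,\nabla u)|\le C\Lambda^{1/2}\|\vartheta\|_4\|\nabla u\|_4\le C\Lambda^{1/2}yZ,\qquad\int_\Omega|\partial_tm_1||\nabla u|^2\le C\|\partial_t\p_1\|_2\,y^{3/2}Z^{1/2}.
\]
Since $Y$ is comparable to $y^2$, Young's inequality completes the proof.
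\end{proof}

From now on, weak solutions are understood to have $|(\p_0)_\Omega|<1$. For a weak solution we put
\[
G=|\partial_t\p|+|\nabla\mu|+|\nabla^2\mu|+|\nabla\p||\nabla\mu|,
\]
so that $|\bb|+|\nabla\bb|+|\partial_t\eta(\p)|+|\Div(\eta(\p)\bb)|\le CG$.

\begin{lemma}\label{lem:CH}
Let $(\bv,\p,\mu)$ be a weak solution. Then $(\p,\mu)$ is regular on $[\tau,T]$ whenever $0<\tau<T$. For $0<t\le T$ and $2\le p<\infty$,
\begin{gather}
[\nabla\mu]_{\infty,2}+[\nabla\p]_{\infty,\infty}\le Ct^{-\frac12},\qquad[\nabla\partial_tA(\p)]_{2,2}\le Ct^{-1},\label{CH1}\\
[\nabla\mu]_{4,\infty}\le Ct^{-\frac34},\qquad[G]_{2,p}\le Ct^{-1+\frac1{2p}},\label{CH2}\\
\int_{I_t}\|\partial_t\p\|_2^{4/3}\le C\Big(\int_{I_t}\Lambda\Big)^{1/3}.\label{CH3}
\end{gather}
The function $E(\p)$ is locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{chain}
\ddt E(\p)=-\int_\Omega m(\p)|\nabla\mu|^2+(\p\bv,\nabla\mu).
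\end{equation}
\end{lemma}
\begin{proof}
Choose $t_0\in(t/4,t/2)$ with $\mu(t_0)\in\partial E(\p(t_0))$ and $\Lambda(t_0)\le C/t$. Lemma~\ref{lem:regular} provides a regular solution which starts from $\p(t_0)$. By \eqref{stab} with $\bw=0$ and Gronwall's lemma, its order parameter is $\p$. By \eqref{weak2}, the gradients of the two chemical potentials agree as well. With \eqref{W24}, this proves regularity and \eqref{CH1}.

Consequently $W=\|\nabla\partial_tA(\p)\|_2+\Lambda+\Lambda^{1/2}\|\nabla\bv\|_2$ satisfies $\int_{I_t}W^2\le C/t$. As in \eqref{dk},
\[
\|\partial_t\p\|_p+\|\bv\cdot\nabla\p\|_p\le C\Lambda^{\frac1{2p}}W^{1-\frac1p}.
\]
Lemma~\ref{lem:neumann} gives the same bound for $\|G\|_p$, as well as $\|\nabla\mu\|_\infty\le C\Lambda^{1/4}W^{1/2}$. This proves \eqref{CH2}. The bound $\|\partial_t\p\|_2^{4/3}\le C\Lambda^{1/3}W^{2/3}$ and H\"older's inequality give \eqref{CH3}.

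On $[\tau,T]$ the function $\p$ is continuous in $H^1$ and Lipschitz in $(H^1)'$, and $\Lambda$ is bounded. By \eqref{convex}, $E(\p)$ is Lipschitz there. Applying \eqref{convex} with $\tilde\p=\p(t\pm h)$ and letting $h\to0$, we get $\ddt E(\p)=\langle\partial_t\p,\mu\rangle$ for a.e.\ $t$. This is \eqref{chain}.
\end{proof}

\section{Regularity of the velocity}\label{sec:velocity}

Let $(\bv,\p,\mu)$ be a weak solution and write $\eta=\eta(\p)$. By Lemma~\ref{lem:CH}, $\partial_t\rho+\Div\bM=0$ a.e.\ and $\bb\cdot n=0$ on $\partial\Omega$. Hence, if $I$ is compactly contained in $(0,\infty)$ and $\bz,\bpsi\in\EE(I)$, then
\begin{equation}\label{product}
\ddt(\rho\bz,\bpsi)=(\rho\partial_t\bz+(\bM\cdot\nabla)\bz,\bpsi)+(\rho\partial_t\bpsi+(\bM\cdot\nabla)\bpsi,\bz).
\end{equation}

\subsection{A Stokes system with drift}

We consider the forward ($+$) and the backward ($-$) problem
\begin{equation}\label{linear}
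\pm\big(\rho\partial_t\bz+(\bM\cdot\nabla)\bz\big)-\Div(2\eta D\bz)+\nabla\pi+\B\bz=\bff.
\end{equation}
Here $\B(t)$ is a measurable family of linear operators with $\|\B(t)\bz\|_2\le C\|g(t)\bz\|_2$, for some function $g\ge0$. We use the derivative along the drift,
\[
\dot\bz=\partial_t\bz+(\bb\cdot\nabla)\bz.
\]

\begin{lemma}\label{lem:linear}
Let $I=(t_0,t_1)$ with $0<t_0<t_1\le T$, let $\bff\in L^2(I;L^2)$, and let $g\in L^2(I;L^p)$ for all $p<\infty$. For each prescribed value in $V$ at $t_0$ (sign $+$) or at $t_1$ (sign $-$), problem \eqref{linear} has a unique solution $\bz\in\EE(I)$. For $2<p<\infty$ it satisfies
\begin{multline}\label{hoff}
\pm\ddt\int_\Omega\eta|D\bz|^2+c\big(\|\dot\bz\|_2^2+\|\bz\|_{H^2}^2\big)\\
\le C\Big(\|\bff\|_2^2+(\Lambda+\|\bv\|_4^4)\|\nabla\bz\|_2^2+\|G+g\|_p^2\|\bz\|_2^{2-\frac4p}\|\nabla\bz\|_2^{\frac4p}\Big).
\end{multline}
\end{lemma}
\begin{proof}
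Reversing time and the sign of $\bM$, we may assume that the sign is $+$. Let $\bz\in\EE(I)$ be a solution. Then
\[
\rho\dot\bz-\Div(2\eta D\bz)+\nabla\pi=\tilde\bff:=\bff-\rho(\bv\cdot\nabla)\bz-\B\bz.
\]
Since $\bz=0$ and $\bb\cdot n=0$ on $\partial\Omega$, we have $(\bb\cdot\nabla)\bz\in H^1_0$ for a.e.\ $t$. The field
\[
(\bb\cdot\nabla)\bz-(\bz\cdot\nabla)\bb+\bz\Div\bb=\Div(\bz\otimes\bb-\bb\otimes\bz)
\]
is the rotated gradient of a function in $H^1_0$, so it is orthogonal to $\nabla\pi$. Testing with $\dot\bz$ therefore gives
\begin{align*}
\int_\Omega\rho|\dot\bz|^2+\ddt\int_\Omega\eta|D\bz|^2={}&(\tilde\bff,\dot\bz)+\int_\Omega(\partial_t\eta+\Div(\eta\bb))|D\bz|^2-(2\eta D\bz,\nabla\bz\,\nabla\bb)\\
&-(\nabla\pi,(\bz\cdot\nabla)\bb-\bz\Div\bb).
\end{align*}
The formula for $\ddt\int_\Omega\eta|D\bz|^2$ used here holds on $\EE(I)$ by density of $C^1(\bar I;H^2\cap V)$.

Let $p^*=2p/(p-2)$. By \eqref{GN3}, the last three terms are bounded by
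\[
C\|G\|_p\|\bz\|_{p^*}\big(\|\bz\|_{H^2}+\|\nabla\pi\|_2\big).
\]
By Lemma~\ref{lem:stokes}, \eqref{W24} and \eqref{GN1},
\begin{align*}
\|\bz\|_{H^2}+\|\nabla\pi\|_2&\le C\big(\|\dot\bz\|_2+\|\tilde\bff\|_2+\Lambda^{1/2}\|\nabla\bz\|_2\big),\\
\|\tilde\bff\|_2&\le\|\bff\|_2+C\|\bv\|_4\|\nabla\bz\|_2^{1/2}\|\bz\|_{H^2}^{1/2}+C\|g\|_p\|\bz\|_{p^*},
\end{align*}
and $\|\bz\|_{p^*}\le C\|\bz\|_2^{1-2/p}\|\nabla\bz\|_2^{2/p}$. Young's inequality yields \eqref{hoff}.

The functions $\Lambda$, $\|\bv\|_4^4$, $\|G+g\|_p^2$ and $\|\bb\|_\infty^2$ are integrable on $I$. Thus \eqref{hoff} and the inequalities of Korn, Poincar\'e and Gronwall bound $\|\bz\|_{\EE(I)}$ linearly in terms of the data. This argument did not use the continuity equation. It applies uniformly in $s\in[0,1]$ when $(\rho,\eta,\bM,\B)$ is replaced by $(1-s+s\rho,\,1-s+s\eta,\,s\bM,\,s\B)$. After applying $P_\sigma$, these problems define bounded operators from $\EE(I)$ to $L^2(I;L^2_\sigma)\times V$. For $s=0$ we have the Stokes system, for which this operator is an isomorphism \cite{Soh01}. The method of continuity gives existence for $s=1$.
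\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $\bz$ solve \eqref{linear} in $\EE((\tau,T))$ for all $\tau>0$, with $\bz(T)=0$ in the backward case. Suppose that, for all $0<t\le T$ and $2\le p<\infty$,
\[
\|\bz\|_{L^\infty(0,T;L^2)}+\|\nabla\bz\|_{L^2(0,T;L^2)}\le N,\qquad[\bff]_{2,2}\le Nt^{-1},\qquad[g]_{2,p}\le C_pt^{-1}.
\]
Then, for every $\eps>0$, $0<t\le T$ and $2\le p<\infty$,
\begin{equation}\label{dyadic}
\begin{gathered}
{}[\nabla\bz]_{\infty,2}+[\bz]_{2,\infty}\le CNt^{-\frac12-\eps},\qquad[\dot\bz]_{2,2}+[\nabla^2\bz]_{2,2}\le CNt^{-1-\eps},\\
[\bz]_{\infty,p}\le CNt^{-\frac12+\frac1p-\eps},\qquad[\nabla\bz]_{2,p}\le CNt^{-1+\frac1p-\eps}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Choose $s$ with $\|\nabla\bz(s)\|_2^2\le CN^2/t$. In the forward case take $s\in(t/4,t/2)$. In the backward case take $s\in(t,2t)$ if $2t\le T$, and $s=T$ otherwise. Let $I'$ be the smallest interval containing $s$ and $I_t$, and put
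\[
H=\sup_{I'}\|\nabla\bz\|_2^2+\int_{I'}\big(\|\dot\bz\|_2^2+\|\bz\|_{H^2}^2\big).
\]
We have $\int_0^T(\Lambda+\|\bv\|_4^4)\le C$, and $\int_{I'}\|G+g\|_p^2\le C/t$ by \eqref{CH2}. So \eqref{hoff} and Gronwall's lemma give
\[
H\le Ct^{-1}\big(N^2+N^{2-4/p}H^{2/p}\big),\qquad\text{and hence}\qquad H\le CN^2t^{-p/(p-2)}.
\]
Taking $p$ large, we obtain the bounds for $[\nabla\bz]_{\infty,2}$, $[\dot\bz]_{2,2}$ and $[\nabla^2\bz]_{2,2}$. The others follow from \eqref{GN1} and \eqref{GN2}.
\end{proof}

\subsection{Initial data and energy equality}

\begin{lemma}\label{lem:initial}
Let $\Psi^n,\bv_0^n,\p_0^n$ be as in Theorem~\ref{thm:main}~(iii), and let $(\bv^n,\p^n,\mu^n)$ be corresponding weak solutions. If $t_n\to0$, then $(\bv^n,\p^n)(t_n)\to(\bv_0,\p_0)$ in $L^2\times H^1$.
\end{lemma}
\begin{proof}
By \eqref{weak1}-\eqref{energy}, we have for $\bpsi\in C^\infty_{0,\sigma}$
\[
\|\p^n(t_n)-\p_0^n\|_*\le Ct_n^{1/2},\qquad|((\rho^n\bv^n)(t_n)-\rho_0^n\bv_0^n,\bpsi)|\le C_{\bpsi}t_n^{1/2}.
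\]
Thus $\p^n(t_n)\to\p_0$ weakly in $H^1$ and strongly in $L^2$. For every weak limit $\tilde\bv$ of $\bv^n(t_n)$, the field $\rho_0(\tilde\bv-\bv_0)$ is orthogonal to $L^2_\sigma$, and so $\tilde\bv=\bv_0$. It follows that $(\sqrt{\rho^n}\bv^n,\nabla A(\p^n))(t_n)$ converges weakly in $L^2$ to $(\sqrt{\rho_0}\bv_0,\nabla A(\p_0))$, and that $\int_\Omega\Psi^n(\p^n(t_n))\to\int_\Omega\Psi(\p_0)$. By \eqref{energy} the norms converge as well, so the convergence is strong.
\end{proof}

\begin{lemma}\label{lem:velocity}
Every weak solution has the properties (i) and (ii) of Theorem~\ref{thm:main}. Its velocity solves the forward problem \eqref{linear} with $\B=0$ and $\bff=-\p\nabla\mu$, and satisfies \eqref{dyadic} with $N=C$.
\end{lemma}
\begin{proof}
Let $I=(t_0,T)$ with $t_0>0$ and $\bv(t_0)\in V$. Let $\bz\in\EE(I)$ solve this forward problem with $\bz(t_0)=\bv(t_0)$. By \eqref{CH2}, $\bv\otimes\bM\in L^2(I;L^2)$. Hence \eqref{weak1} extends by density to all $\bpsi\in\EE(I)$ with $\bpsi(T)=0$, with the boundary term $(\rho\bv,\bpsi)(t_0)$. By \eqref{product} and \eqref{capillary}, $\bz$ satisfies the same identity. Subtracting, we find
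\[
\int_I\big(\bv-\bz,-\rho\partial_t\bpsi-(\bM\cdot\nabla)\bpsi-\Div(2\eta D\bpsi)\big)dt=0.
\]
Choosing for $\bpsi$ the solution of the backward problem with right-hand side $\bv-\bz$, we get $\bv=\bz$. With Lemmas~\ref{lem:chem} and \ref{lem:CH} this proves (ii), and Lemma~\ref{lem:dyadic} applies to $\bv$.

We now test the equation with $\bv$, use \eqref{product} and add \eqref{chain}. This gives the energy equality between any two positive times. Continuity at $t=0$ follows from Lemma~\ref{lem:initial}, applied to constant sequences. So the energy equality extends to $t=0$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

Let $(\bv_i,\p_i,\mu_i)$, $i=1,2$, be weak solutions with the same initial data. We use the notation introduced before Lemma~\ref{lem:stab}. Until the end of Section~\ref{sub:dual}, constants may depend on the two solutions, but not on the times $t\le T\le1$. We will prove that the bounded nondecreasing function
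\[
\alpha(T)=\sup_{0<t\le T}\Big(\frac1t\int_0^t\|\bw\|_2^2\,d\tau\Big)^{1/2}
\]
vanishes for small $T$. We write $\alpha=\alpha(T)$.

\subsection{The difference of the order parameters}

Let $k$ be the coefficient of $Y$ on the right-hand side of \eqref{stab}. Since $\Lambda$ is integrable, \eqref{CH3} shows that $\int_{I_t}k\to0$ as $t\to0$. Summing over dyadic intervals, we obtain
\[
\exp\Big(\int_s^tk\Big)\le C(t/s)^{1/2}\qquad\text{for }0<s<t\le1.
\]
Gronwall's lemma for $Y^{1/2}$ then gives
\[
y(t)\le C(t/s)^{1/4}y(s)+C\int_s^t(t/\tau)^{1/4}\|\bw(\tau)\|_2\,d\tau.
\]
As in Nagumo's uniqueness criterion, the first term tends to zero as $s\to0$, because $y(s)\le Cs^{1/2}$. We apply the Cauchy-Schwarz inequality to the second term and then integrate \eqref{stab} over $I_t$. The result is
\begin{equation}\label{yZ}
y(t)\le C\alpha t,\qquad[Z]_2\le C\alpha t^{1/2}\qquad\text{for }0<t\le T.
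\end{equation}
Define
\[
\bxi=m_1\nabla u,\qquad\text{so that}\quad(\bxi,\nabla\zeta)=(\vartheta,\zeta)\quad\text{for all }\zeta\in H^1.
\]
From \eqref{thetaZ} and \eqref{yZ} we get, for $2\le p<\infty$,
\begin{equation}\label{xi}
[\vartheta]_{2,p}+[\nabla\bxi]_{2,p}\le C\alpha t^{\frac12+\frac1{2p}},\qquad[\bxi]_{4,\infty}\le C\alpha t^{\frac34}.
\end{equation}

\subsection{The difference of the fluxes}

We need two facts about the fluxes: a decomposition of $\bM_1-\bM_2$, and a bound for $\bb_1-\bb_2$ which improves on \eqref{CH2}. Let $r$ be the exponent of Lemma~\ref{lem:meyers} for the coefficient $m_1$, which can be chosen independent of time. Put $\lambda=\frac12-\frac1r>0$.

\begin{lemma}\label{lem:decomp}
For a.e.\ $t>0$,
\begin{equation}\label{decomp}
\bM_1-\bM_2=\Tt\bw+\beta\partial_t\bxi-\beta\bS,
\end{equation}
where $\Tt\bw=\bar\rho\bw+\beta\PP_{m_1}(\p_1\bw)$ and $\bS=\PP_{m_1}(\partial_tm_1\nabla u+\br)$. The operators $\Tt$ are bounded on $L^2$ and $L^r$, uniformly in time. For every $\eps>0$,
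\begin{equation}\label{S}
[\bS]_{1,r}\le C\alpha t^{-\frac\lambda2-\eps}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{diffCH} and the definition of $\bxi$, the field
\[
\mathbf q=\partial_t\bxi+m_1\nabla(\mu_1-\mu_2)+\br-\p_1\bw
\]
is orthogonal to all gradients, so $\mathbf q\in L^2_\sigma$. On the other hand,
\[
\mathbf q=m_1\nabla(\partial_tu+\mu_1-\mu_2)+\partial_tm_1\nabla u+\br-\p_1\bw.
\]
Lemma~\ref{lem:meyers} shows that $\mathbf q=\bS-\PP_{m_1}(\p_1\bw)$. Since
\[
\bM_1-\bM_2=\bar\rho\bw-\beta\big(m_1\nabla(\mu_1-\mu_2)+\br-\p_1\bw\big)=\bar\rho\bw+\beta\partial_t\bxi-\beta\mathbf q,
\]
we obtain \eqref{decomp}. The boundedness of $\Tt$ follows from the same lemma. Finally, by \eqref{CH2}, \eqref{xi} and Lemma~\ref{lem:velocity},
\[
[\bS]_{1,r}\le C[\partial_t\p_1]_{2,r}[\bxi]_{4,\infty}+C[\vartheta]_{2,r}\big([\nabla\mu_2]_{4,\infty}+[\bv_2]_{2,\infty}\big)\le C\alpha t^{-\frac14+\frac1{2r}-\eps}.\qedhere
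\]
\end{proof}

The next estimate need not be linear in $\alpha$, because it will be used in a term which also contains $\bxi$.

\begin{lemma}\label{lem:flux}
For $0<t\le\frac12$ we have $[\bb_1-\bb_2]_{2,\infty}\le Ct^{-\frac34+\frac1{96}}$.
\end{lemma}
\begin{proof}
Put $\bF_j=m_j\nabla\mu_j$, $\D_j=\int_\Omega|\bF_j|^2/m_j$ and $E_j=E(\p_j)$. Let $h=t^{5/4}$ and $\bar f(s)=\frac1h\int_s^{s+h}f$. We show that both $\bF_1$ and $\bF_2$ are close to $\bar\bF_1$.

On $(t/2,2t)$ we have $\Lambda\le C/t$, and $y\le Ct$ by \eqref{yZ}. Hence, by \eqref{convex},
\begin{equation}\label{E12}
|E_1-E_2|+|(\mu_j,\vartheta)|\le Ct^{1/2}\qquad\text{there}.
\end{equation}
Let $s\in I_t$, $s'\in[s,s+h]$ and $f=\p_1(s')-\p_j(s)$. Then $\|f\|_*\le C(ht^{-1/2}+t)\le Ct^{3/4}$. We also have $\|f\|_2^2\le\|f\|_*\|\nabla f\|_2$, and $\|f\|_{H^2}\le Ct^{-1/4}$ by \eqref{H2}. So \eqref{GN2} gives
\begin{equation}\label{close}
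\|\p_1(s')-\p_j(s)\|_\infty\le Ct^{1/16}.
\end{equation}

We apply \eqref{convex} at the point $\p_j(s)$ with $\tilde\p=\p_1(s+h)$. With \eqref{E12}, this gives for a.e.\ $s\in I_t$
\[
(\mu_j(s),\p_1(s+h)-\p_1(s))\le E_1(s+h)-E_1(s)+Ct^{1/2}.
\]
We insert \eqref{weak2} on the left and \eqref{chain} on the right, and divide by $h$. The convective terms are of order $t^{-1/2}$, and we arrive at
\[
(\nabla\mu_j,\bar\bF_1)\ge\bar\D_1-Ct^{-3/4}\qquad\text{a.e. in }I_t.
\]
By Jensen's inequality and \eqref{close},
\[
\int_\Omega\frac{|\bar\bF_1|^2}{m_j}\le(1+Ct^{1/16})\bar\D_1\le\bar\D_1+Ct^{-15/16}.
\]
Expanding the square, we conclude that
\[
\int_\Omega\frac{|\bF_j-\bar\bF_1|^2}{m_j}\le\D_j-\bar\D_1+Ct^{-15/16}\qquad\text{a.e. in }I_t.
\]

Since $0\le\D_1\le C/t$, we have $|\int_{I_t}(\D_1-\bar\D_1)|\le Ch/t=Ct^{1/4}$. By \eqref{chain} and \eqref{E12}, $|\int_{I_t}(\D_1-\D_2)|\le Ct^{1/2}$. Integrating over $I_t$ for $j=1$ and $j=2$, we therefore get
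\[
\int_{I_t}\|\bF_1-\bF_2\|_2^2\le Ct^{1/16}.
\]
As $\bb_j=-\beta\bF_j/\rho_j$, this and \eqref{close} give $[\bb_1-\bb_2]_{2,2}\le Ct^{-\frac12+\frac1{32}}$. By \eqref{CH2}, $[\bb_j]_{2,4}+[\nabla\bb_j]_{2,4}\le Ct^{-7/8}$. The claim follows from the first inequality in \eqref{GN2}.
\end{proof}

\subsection{The dual problem and uniqueness}\label{sub:dual}

Let $T\le\frac12$. Define $\B$ by
\[
(\B\bz,\bpsi)=((\Tt\bpsi\cdot\nabla)\bv_2,\bz)\qquad\text{for all }\bpsi\in L^2.
\]
Then $\|\B\bz\|_2\le C\|g\bz\|_2$ with $g=|\nabla\bv_2|$, and $[g]_{2,p}\le C_pt^{-1}$ by Lemma~\ref{lem:velocity}. By Lemma~\ref{lem:linear} there is a function $\bz$, belonging to $\EE((\tau,T))$ for every $\tau>0$, such that
\begin{equation}\label{dual}
-\rho_1\partial_t\bz-(\bM_1\cdot\nabla)\bz-\Div(2\eta_1D\bz)+\nabla\pi+\B\bz=\bw,\qquad\bz(T)=0.
\end{equation}
By Lemma~\ref{lem:decomp} and \eqref{GN1},
\[
|(\B\bz,\bz)|\le C\|\bz\|_r\|\nabla\bv_2\|_2\|\bz\|_{1/\lambda}\le C\|\nabla\bv_2\|_2\|\bz\|_2\|\nabla\bz\|_2.
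\]
Testing \eqref{dual} with $\bz$ and using \eqref{product} and Gronwall's lemma, we get
\[
\|\bz\|_{L^\infty(0,T;L^2)}+\|\nabla\bz\|_{L^2(0,T;L^2)}\le C\int_0^T\|\bw\|_2\,dt\le CT\alpha.
\]
Moreover $[\bw]_{2,2}\le\alpha\le T\alpha t^{-1}$. So $\bz$ satisfies \eqref{dyadic} with $N=CT\alpha$ and $\dot\bz=\partial_t\bz+(\bb_1\cdot\nabla)\bz$. Recall that $\bv_2$ satisfies \eqref{dyadic} with $N=C$ and $\dot\bv_2=\partial_t\bv_2+(\bb_2\cdot\nabla)\bv_2$.

By Lemma~\ref{lem:velocity} and \eqref{capillary}, the difference of the momentum equations is, up to a gradient,
\begin{multline*}
\rho_1\partial_t\bw+(\bM_1\cdot\nabla)\bw-\Div(2\eta_1D\bw)+\beta\vartheta\,\partial_t\bv_2+((\bM_1-\bM_2)\cdot\nabla)\bv_2\\
=\Div\big(2(\eta_1-\eta_2)D\bv_2-\bK(\p_1)+\bK(\p_2)\big).
\end{multline*}
We test it with $\bz$ and use \eqref{decomp}, \eqref{product} and \eqref{dual}. This gives
\begin{equation}\label{identity1}
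\ddt(\rho_1\bw,\bz)+\|\bw\|_2^2=R_1+R_2+R_3-\beta\big(\vartheta\,\partial_t\bv_2+(\partial_t\bxi\cdot\nabla)\bv_2,\bz\big),
\end{equation}
where
\[
R_1=(\bK(\p_1)-\bK(\p_2),\nabla\bz),\quad R_2=-(2(\eta_1-\eta_2)D\bv_2,D\bz),\quad R_3=\beta((\bS\cdot\nabla)\bv_2,\bz).
\]
The last term in \eqref{identity1} can be rewritten without $\partial_t\bxi$:
\begin{equation}\label{null}
\big(\vartheta\,\partial_t\bv_2+(\partial_t\bxi\cdot\nabla)\bv_2,\bz\big)=\ddt((\bxi\cdot\nabla)\bv_2,\bz)+((\bxi\cdot\nabla)\bz,\partial_t\bv_2)-((\bxi\cdot\nabla)\bv_2,\partial_t\bz).
\end{equation}
If $\bv_2,\bz\in C^1([\tau,T];H^2\cap V)$, this follows from $(\vartheta,\zeta)=(\bxi,\nabla\zeta)$ with $\zeta=\partial_t\bv_2\cdot\bz$. It extends to $\EE((\tau,T))$ by density, since $\bxi\in H^1(\tau,T;L^2)$ and $\bxi$ is bounded on $\Omega\times(\tau,T)$. Expressing $\partial_t\bv_2$ and $\partial_t\bz$ through $\dot\bv_2$ and $\dot\bz$, we obtain
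\begin{equation}\label{identity2}
\ddt\big(\rho_1\bw+\beta(\bxi\cdot\nabla)\bv_2,\bz\big)+\|\bw\|_2^2=\sum_{i=1}^6R_i,
\end{equation}
with
\begin{align*}
R_4&=\beta((\bxi\cdot\nabla)\bv_2,\dot\bz)-\beta((\bxi\cdot\nabla)\bz,\dot\bv_2),\\
R_5&=\beta((\bxi\cdot\nabla)\bz,(\bb_1\cdot\nabla)\bv_2)-\beta((\bxi\cdot\nabla)\bv_2,(\bb_1\cdot\nabla)\bz),\\
R_6&=\beta((\bxi\cdot\nabla)\bz,((\bb_2-\bb_1)\cdot\nabla)\bv_2).
\end{align*}
The term $R_5$ is a Jacobian. With the antisymmetric matrix $\omega_{ij}=(\bb_1)_i\xi_j-\xi_i(\bb_1)_j$ we have
\[
R_5=\beta\sum_{i,j}\int_\Omega\omega_{ij}\,\partial_i\bv_2\cdot\partial_j\bz=-\beta\sum_{i,j}\int_\Omega(\partial_j\omega_{ij})\,\partial_i\bv_2\cdot\bz,
\]
because the second derivatives of $\bv_2$ cancel and $\bz$ vanishes on $\partial\Omega$.

We now estimate the six terms on $I_t$ for $t\le T$. We use \eqref{holder}, together with \eqref{CH1}, \eqref{CH2}, \eqref{dyadic}, \eqref{yZ}, \eqref{xi}, \eqref{S} and Lemma~\ref{lem:flux}. For arbitrarily small $\eps>0$:
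\begin{align*}
\int_{I_t}|R_1|&\le Ct\max_j[\nabla\p_j]_{\infty,\infty}[Z]_2[\nabla\bz]_{\infty,2}\le CT\alpha^2t^{\frac12-\eps},\\
\int_{I_t}|R_2|&\le Ct\,[\vartheta]_{2,4}[\nabla\bv_2]_{2,4}[\nabla\bz]_{\infty,2}\le CT\alpha^2t^{\frac38-\eps},\\
\int_{I_t}|R_3|&\le Ct\,[\bS]_{1,r}[\nabla\bv_2]_{\infty,2}[\bz]_{\infty,1/\lambda}\le CT\alpha^2t^{\frac\lambda2-\eps},\\
\int_{I_t}|R_4|&\le Ct\,[\bxi]_{4,\infty}\big([\nabla\bv_2]_{\infty,2}[\dot\bz]_{2,2}+[\nabla\bz]_{\infty,2}[\dot\bv_2]_{2,2}\big)\le CT\alpha^2t^{\frac14-\eps},\\
\int_{I_t}|R_5|&\le Ct\big([\nabla\bxi]_{2,4}[\bb_1]_{4,\infty}+[\bxi]_{4,\infty}[\nabla\bb_1]_{2,4}\big)[\nabla\bv_2]_{\infty,2}[\bz]_{\infty,4}\le CT\alpha^2t^{\frac18-\eps},\\
\int_{I_t}|R_6|&\le Ct\,[\bxi]_{4,\infty}[\bb_1-\bb_2]_{2,\infty}[\nabla\bv_2]_{\infty,2}[\nabla\bz]_{\infty,2}\le CT\alpha^2t^{\frac1{96}-\eps}.
\end{align*}
Fix $0<\nu<\min\{\frac\lambda2,\frac1{96}\}$. Summing over $t=2^{-k}T$, $k\ge0$, we get
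\[
\sum_{i=1}^6\int_0^T|R_i|\,dt\le CT^{1+\nu}\alpha^2.
\]

It remains to consider the boundary terms in \eqref{identity2}. They vanish at time $T$. As $\tau\to0$, we have $(\rho_1\bw,\bz)(\tau)\to0$, because $\bw(\tau)\to0$ in $L^2$ by Lemma~\ref{lem:velocity}. Furthermore
\[
\frac1t\int_{I_t}|((\bxi\cdot\nabla)\bv_2,\bz)|\le[\bxi]_{4,\infty}[\nabla\bv_2]_{\infty,2}[\bz]_{\infty,2}\le Ct^{\frac14-\eps},
\]
so $((\bxi\cdot\nabla)\bv_2,\bz)(\tau)\to0$ along a sequence $\tau\to0$. Integrating \eqref{identity2} over $(\tau,T)$ and passing to the limit along this sequence, we find
\[
\frac1T\int_0^T\|\bw\|_2^2\,dt\le CT^\nu\alpha(T)^2\qquad\text{for all }0<T\le\tfrac12.
\]
Since $\alpha$ is nondecreasing, it follows that $\alpha(T)^2\le CT^\nu\alpha(T)^2$. Hence $\alpha(T)=0$ for small $T$. Thus $\bv_1=\bv_2$ on $[0,T]$, and $\p_1=\p_2$ there by \eqref{yZ}.

By the energy equality, every forward translate in time of a weak solution is again a weak solution. By continuity, the largest interval starting at $0$ on which $(\bv_1,\p_1)=(\bv_2,\p_2)$ is closed. If it were bounded, the argument above would extend it. So the two pairs agree for all times.

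Equation \eqref{weak2} now gives $\nabla\mu_1=\nabla\mu_2$. As $\p_1(t)\in H^1$ has its mean value in $(-1,1)$, the set $\{|\p_1(t)|<1\}$ has positive measure. On this set \eqref{gamma} determines the chemical potential. Hence $\mu_1=\mu_2$.

\subsection{Existence and continuous dependence}

Let $\Psi^n,\bv_0^n,\p_0^n$ be as in Theorem~\ref{thm:main}~(iii), and suppose that corresponding weak solutions $(\bv^n,\p^n,\mu^n)$ exist. The constants in Lemmas~\ref{lem:chem}, \ref{lem:CH} and \ref{lem:velocity} are independent of $n$. Hence the norms in (ii) are bounded for all $0<\tau<T$.

By \cite{Sim87} and a diagonal argument, a subsequence of $(\bv^n,\p^n)$ converges in $C([\tau,T];L^2\times H^1)$ for all such $\tau$ and $T$. By Lemma~\ref{lem:initial}, the convergence is uniform on $[0,T]$ and the limit has the initial value $(\bv_0,\p_0)$. We may also assume that $\nabla\bv^n$, $\mu^n$, $\nabla\mu^n$ and $\Delta A(\p^n)$ converge weakly in $L^2(\Omega\times(0,T))$ for every $T$. This suffices to pass to the limit in \eqref{weak1}, in \eqref{weak2} and, by lower semicontinuity, in \eqref{energy}. The inequalities
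\[
\Psi_0^n(s)\ge\Psi_0^n(\p^n)+\gamma^n(s-\p^n),\qquad s\in[-1,1],
\]
pass to the limit as well, and they give \eqref{gamma}. So the limit is a weak solution for $\Psi$, $\bv_0$, $\p_0$.

To prove existence, we keep the initial data fixed and take
\[
\Psi^n(s)=P_n(s)-\frac\kappa2s^2+\frac1n\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),
\]
where $P_n$ is the $n$-th Bernstein polynomial of $\Psi_0$ on $[-1,1]$. The $P_n$ are convex and converge uniformly to $\Psi_0$. Theorem~\ref{thm:ADG} applies to $\Psi^n$, and the preceding argument produces a weak solution for $\Psi$. It is unique by Section~\ref{sub:dual}, and it satisfies (i) and (ii) by Lemma~\ref{lem:velocity}. Finally, in the situation of (iii), uniqueness identifies the limit of every convergent subsequence, so the whole sequence converges. This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\begin{thebibliography}{CGGG25}
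\bibitem[Abe09]{Abe09}Abels H., \textit{On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities}, Arch. Ration. Mech. Anal., vol. 194 (2009), p.463-506.
\bibitem[ADG13]{ADG13}Abels H., Depner D., Garcke H., \textit{Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities}, J. Math. Fluid Mech., vol. 15 (2013), p.453-480.
\bibitem[AGGi24]{AGGi24}Abels H., Garcke H., Giorgini A., \textit{Global regularity and asymptotic stabilization for the incompressible Navier-Stokes-Cahn-Hilliard model with unmatched densities}, Math. Ann., vol. 389 (2024), p.1267-1321.
\bibitem[AGG12]{AGG12}Abels H., Garcke H., Gr\"un G., \textit{Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci., vol. 22 (2012), 1150013.
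\bibitem[AW21]{AW21}Abels H., Weber J., \textit{Local well-posedness of a quasi-incompressible two-phase flow}, J. Evol. Equ., vol. 21 (2021), p.3477-3502.
\bibitem[BB99]{BB99}Barrett J.W., Blowey J.F., \textit{Finite element approximation of the Cahn-Hilliard equation with concentration dependent mobility}, Math. Comp., vol. 68 (1999), p.487-517.
\bibitem[Boy99]{Boy99}Boyer F., \textit{Mathematical study of multi-phase flow under shear through order parameter formulation}, Asymptot. Anal., vol. 20 (1999), p.175-212.
\bibitem[BS73]{BS73}Brezis H., Strauss W.A., \textit{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan, vol. 25 (1973), p.565-590.
\bibitem[CGGG25]{CGGG25}Conti M., Galimberti P., Gatti S., Giorgini A., \textit{New results for the Cahn-Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior}, arXiv:2410.22234.
\bibitem[CGGS25]{CGGS25}Conti M., Gatti S., Giorgini A., Schimperna G., \textit{On the Cahn-Hilliard equation with nonlinear diffusion: the non-convex case}, arXiv:2510.08287.
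\bibitem[Gal11]{Gal11}Galdi G.P., \textit{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, New York, 2011.
\bibitem[GLW26]{GLW26}Garcke H., Lv M., Wu H., \textit{On a thermodynamically consistent diffuse interface model for incompressible two-phase flows with unmatched densities: Energy equality and Lyapunov stability}, arXiv:2603.26020.
\bibitem[Gio21]{Gio21}Giorgini A., \textit{Well-posedness of the two-dimensional Abels-Garcke-Gr\"un model for two-phase flows with unmatched densities}, Calc. Var. Partial Differential Equations, vol. 60 (2021), 100.
\bibitem[Gio22]{Gio22}Giorgini A., \textit{Existence and stability of strong solutions to the Abels-Garcke-Gr\"un model in three dimensions}, Interfaces Free Bound., vol. 24 (2022), p.565-608.
\bibitem[GMT19]{GMT19}Giorgini A., Miranville A., Temam R., \textit{Uniqueness and regularity for the Navier-Stokes-Cahn-Hilliard system}, SIAM J. Math. Anal., vol. 51 (2019), p.2535-2574.
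\bibitem[GOW26]{GOW26}Grasselli M., Ouyang B., Wu H., \textit{Well-posedness of strong solutions for a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with a soluble surfactant}, arXiv:2610.10009.
\bibitem[Hof95]{Hof95}Hoff D., \textit{Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations, vol. 120 (1995), p.215-254.
\bibitem[Hof06]{Hof06}Hoff D., \textit{Uniqueness of weak solutions of the Navier-Stokes equations of multidimensional, compressible flow}, SIAM J. Math. Anal., vol. 37 (2006), p.1742-1760.
\bibitem[LP59]{LP59}Lions J.-L., Prodi G., \textit{Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier-Stokes en dimension 2}, C. R. Acad. Sci. Paris, vol. 248 (1959), p.3519-3521.
\bibitem[Mey63]{Mey63}Meyers N.G., \textit{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3), vol. 17 (1963), p.189-206.
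\bibitem[NSV00]{NSV00}Nochetto R.H., Savar\'e G., Verdi C., \textit{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math., vol. 53 (2000), p.525-589.
\bibitem[PZZ13]{PZZ13}Paicu M., Zhang P., Zhang Z., \textit{Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density}, Comm. Partial Differential Equations, vol. 38 (2013), p.1208-1234.
\bibitem[Sim87]{Sim87}Simon J., \textit{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4), vol. 146 (1987), p.65-96.
\bibitem[Sko25]{Sko25}\v{S}kondri\'c S., \textit{Inhomogeneous 2D Navier-Stokes equations: Existence, uniqueness, stability, continuity in time and energy conservation of weak solutions}, arXiv:2504.16638.
\bibitem[Soh01]{Soh01}Sohr H., \textit{The Navier-Stokes Equations}, Birkh\"auser, Basel, 2001.
\end{thebibliography}

\end{document}
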